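\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\Psh}[1]{\widehat{#1}}
\newcommand{\auf}{\mathfrak{a}}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Minimal figures and the Aufhebung \\ of skew-simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

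\maketitle

\begin{abstract}
We show that Lawvere's Aufhebung, in the topos of presheaves on a crossed simplicial group, agrees with that of simplicial sets if, and only if, the crossed simplicial group is discrete. In general, it either sends level $n$ to ${2n-1}$ for all large $n$, or sends every level ${n\geq 0}$ to the top, and Brunnian automorphisms decide which. For cyclic sets, and for many related toposes, its value is ${\max\{n+2,\,2n-1\}}$. We also show that level $0$ of the complex Gaeta topos has no Aufhebung.
\end{abstract}

\tableofcontents

\section{Introduction}

We answer a revised form of the fourth of Lawvere's open problems in topos theory. It asks whether skew-simplicial sets have the same `Aufhebung' as simplicial sets. The answer covers every crossed simplicial group, and it gives all the values of the Aufhebung for cyclic, dihedral, paracyclic, quaternionic and hyperoctahedral sets, among others. We begin with the background needed to state it.

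A {\em level} of a topos is an essential subtopos, so it comes with adjoints ${l_! \dashv l^* \dashv l_*}$. An object $X$ is {\em $l$-skeletal} if ${l_! l^* X \rightarrow X}$ is an isomorphism, and {\em $l$-coskeletal} if ${X \rightarrow l_* l^* X}$ is. In \cite[Section~II]{Lawvere91} levels play the role of dimensions, and the step to a qualitatively higher dimension is expressed as follows.

\begin{definition}[Aufhebung]
A level $m$ is {\em way above} a level ${l\leq m}$ if every $l$-skeletal object is $m$-coskeletal. The least level way above $l$, if there is one, is the {\em Aufhebung} of $l$.
\end{definition}

Few calculations are known. Kennett, Riehl, Roy and Zaks \cite{KRRZ} prove that the Aufhebung of level $n$ is ${\max\{n+1,\,2n-1\}}$ for simplicial sets, and they also treat cubical and reflexive globular sets. For cyclic sets and ${n\geq 1}$ they obtain the upper bound ${2n+1}$, without determining the value. The fourth problem in \cite{Lawvere09} concerns presheaves on the category $\bbF$ of finite non-empty sets. It was solved by Hora, Kamio and Maehara \cite{HKM}, who found the value ${2n-1}$ again, for ${n\geq 3}$. These results led to the revised problem, listed as $4'$ in \cite{nLab}, of whether the simplicial answer holds for skew-simplicial sets in general.

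Recall that a {\em crossed simplicial group} \cite{Krasauskas, FL} is a category $\calC$ containing $\Delta$, with the same objects, in which every map is uniquely of the form ${\varphi g}$ with $\varphi$ in $\Delta$ and $g$ an automorphism. Presheaves on $\calC$ are called {\em skew-simplicial sets}. We will see that the non-degenerate levels of $\Psh{\calC}$ are ${0<1<\cdots<\infty}$, so each ${n\in\Nat}$ has an Aufhebung ${\auf(n)\in\Nat\cup\{\infty\}}$. Two invariants govern it.

\begin{definition}
We call $\calC$ {\em discrete} if every map ${[k]\rightarrow[0]}$ is the monotone one followed by an automorphism of $[0]$. An automorphism $g$ of $[k]$, with ${k\geq 1}$, is {\em Brunnian} if ${g\delta=\delta}$ for every face map ${\delta:[k-1]\rightarrow[k]}$. We write $\beta$ for the supremum of those $k$ such that $[k]$ has a non-identity Brunnian automorphism, with ${\beta=0}$ if there are none.
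\end{definition}

We will prove that $\auf$ is the simplicial function exactly when $\calC$ is discrete, and that
\[
\auf(n)=
\begin{cases}
\max\{n+2,\,2n-1\} & \text{if } \beta=0 \text{ and } \calC \text{ is not discrete},\\
2n-1 & \text{if } \beta<\infty \text{ and } n\geq\beta+3,\\
\infty & \text{if } \beta=\infty.
\end{cases}
\]
Cyclic sets fall under the first case. When ${0<\beta<\infty}$, we only give bounds for the finitely many values with ${n\leq\beta+2}$.

The known proofs for $\Delta$ and $\bbF$ use the Eilenberg--Zilber Lemma, whose uniqueness clause fails here. For instance, the edge of the terminal cyclic set is a degeneracy of its vertex in two ways, and no automorphism of the vertex relates them. We study spheres without that clause, by looking at non-degenerate figures, which here are the minimal figures of \cite{Menni24}, and at how they sit inside each other. Both \cite{KRRZ} and \cite{HKM} start from a least degenerate facet of a sphere. We go down to a minimal figure inside that facet and keep it fixed. All the faces containing it retract onto it, so filling the sphere becomes a matter of gluing retractions.

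In Section~\ref{SecLevels} we identify the levels of $\Psh{\calC}$, and in Section~\ref{SecMinimal} we describe the minimal faces of a figure. Section~\ref{SecLocal} contains the general filling argument. It is applied to the seven fundamental crossed simplicial groups in Section~\ref{SecWords}, and extended to all the others in Section~\ref{SecBrunnian}. Section~\ref{SecSpheres} provides the lower bounds, and the main result is assembled in Section~\ref{SecMain}. Finally, Section~\ref{SecGaeta} shows that in algebraic geometry the Aufhebung may fail to exist.

Concerning notation, we allow any finite non-empty linear order $V$ as an object of $\calC$, and call its elements {\em vertices}. Subsets of $V$ are tacitly non-empty, and ${V-v}$ stands for ${V\setminus\{v\}}$. An element ${x\in XV}$ of a presheaf is a {\em figure}. Its restriction along $f$ is ${x\cdot f}$, and its restriction to ${S\subseteq V}$ is ${x|_S}$. The monotone map ${V\rightarrow[0]}$ is denoted by $!$.

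\section{Crossed simplicial groups and their levels}
\label{SecLevels}

Fix a crossed simplicial group $\calC$. We first recall the basic examples.

\begin{example}[Words]
A {\em word} is a finite string of letters $v$ or $v^*$. The word $w^*$ is obtained by reversing $w$ and exchanging starred and unstarred letters. In the hyperoctahedral category $\bbW$, a map ${f:V\rightarrow D}$ is a family ${(f_d \mid d\in D)}$ of possibly empty words in which each ${v\in V}$ occurs exactly once, with or without a star. Composition is substitution. The underlying function of $f$ sends $v$ to the $d$ whose word contains it. A monotone map is identified with the family of its fibres, written in increasing order. We have subcategories
\[ \Delta\subseteq\Lambda\subseteq\bbS\subseteq\bbW . \]
The symmetric category $\bbS$ consists of the maps without stars. The cyclic category $\Lambda$ consists of the $f$ in $\bbS$ such that the concatenation of the $f_d$, in the order of $D$, is a rotation of the increasing word on $V$.

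Each of $\Delta$, $\Lambda$, $\bbS$ has a {\em reflexive extension}, obtained by adjoining the order-reversing bijections with all letters starred. Every new map in such an extension has all its letters starred. These seven categories are the {\em fundamental} crossed simplicial groups.
\end{example}

\begin{theorem}[{\cite{Krasauskas}, \cite[Theorem~3.6]{FL}}]
There is a functor ${q:\calC\rightarrow\bbW}$ which is the identity on $\Delta$ and whose image $\overline{\calC}$ is a fundamental crossed simplicial group.
\end{theorem}

In particular, every map in $\calC$ has an underlying function. Let $NV$ be the group of automorphisms of $V$ that $q$ sends to the identity. It contains the Brunnian ones. By uniqueness of factorizations, two maps ${f,f':S\rightarrow V}$ satisfy ${qf=qf'}$ if, and only if, ${f'=fg}$ for some ${g\in NS}$. So, for ${g\in NV}$ and monotone ${\varphi:S\rightarrow V}$, there is a unique ${\varphi^*g\in NS}$ with ${g\varphi=\varphi(\varphi^*g)}$. This makes $N$ a simplicial group. When $\varphi$ is an inclusion we write ${g|_S}$ for ${\varphi^*g}$.

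\begin{lemma}\label{LemMaps}
In $\calC$ the following hold.
\begin{enumerate}
\item A map that is bijective on vertices is an isomorphism.
\item A map into $V$ with image contained in $S$ factors uniquely through ${S\subseteq V}$.
\item A map that is surjective on vertices has a section.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two items follow from the unique factorization ${\varphi g}$. For the third, restrict the map to a subset with one vertex in each fibre and apply the first.
\end{proof}

Hence every map is a split epimorphism followed by a monomorphism, and the monomorphisms are the maps that are injective on vertices.

\begin{proposition}
The levels of $\Psh{\calC}$ are the degenerate one, the whole topos (level $\infty$) and, for each ${n\in\Nat}$, the level $n$ induced by the objects with at most ${n+1}$ vertices.
\end{proposition}
\begin{proof}
By \cite[Proposition~6.4]{Menni24}, if a small category has split-epi/mono factorizations and no object has an infinite strictly ascending chain of subobjects, then every level is induced by a full subcategory. Both hypotheses hold in $\calC$. We may close the subcategory under retracts without changing the level, and $[j]$ is a retract of $[k]$ exactly when ${j\leq k}$.
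\end{proof}

The $n$-skeletal objects are the colimits of representables with at most ${n+1}$ vertices. To describe the coskeletal ones, define a {\em $V$-sphere} in $X$ to be a family of figures ${c_S\in XS}$, indexed by the proper subsets of $V$ and compatible with restriction. A {\em filler} is an ${x\in XV}$ with ${x|_S=c_S}$ for all such $S$.

\begin{lemma}\label{LemCoskeletal}
A presheaf $X$ is $m$-coskeletal if, and only if, every $V$-sphere in $X$ with ${|V|\geq m+2}$ has a unique filler.
\end{lemma}
\begin{proof}
By Lemma~\ref{LemMaps}(2), an element of ${(m_*m^*X)V}$ is a compatible family of figures on the subsets of $V$ with at most ${m+1}$ vertices. If spheres have unique fillers, such a family extends uniquely to larger subsets, one size at a time. Conversely, if $X$ is $m$-coskeletal then the small faces of a sphere $c$ come from a unique $x$, and ${x|_S=c_S}$ because these two figures have the same small faces.
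\end{proof}

\section{Minimal figures and bases}
\label{SecMinimal}

Fix a presheaf $X$ on $\calC$. As in \cite[Section~4]{Menni24}, a figure $x$ is {\em minimal} if $f$ is monic whenever ${x=y\cdot f}$.

\begin{definition}
The {\em rank} ${\rk x}$ of ${x\in XV}$ is the least $|D|$ such that ${x=y\cdot e}$ for some ${e:V\rightarrow D}$ and ${y\in XD}$. A {\em base} of $x$ is a subset ${B\subseteq V}$ such that ${|B|=\rk x}$ and ${x|_B}$ is minimal.
\end{definition}

Restriction along a map never increases rank, and ${x\in XV}$ is minimal exactly when ${\rk x=|V|}$. In an $n$-skeletal presheaf every figure has rank at most ${n+1}$.

\begin{lemma}\label{LemBlocks}
Let ${x=y\cdot e}$ with ${e:V\rightarrow D}$ and ${|D|=\rk x}$. Then $y$ is minimal, $e$ is surjective, and ${\rk(x|_S)=\rk x}$ if, and only if, $S$ meets every fibre of $e$.
\end{lemma}
\begin{proof}
The first two claims follow from the minimality of $|D|$. If $S$ misses a fibre then ${x|_S}$ comes from a proper subset of $D$. Otherwise ${e|_S}$ has a section $s$, so ${y=x|_S\cdot s}$ and ${\rk(x|_S)\geq\rk y=|D|}$.
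\end{proof}

Thus the bases of $x$ are the transversals of the fibres of $e$. Two distinct vertices lie in the same fibre exactly when no base contains both. So the fibres depend only on $x$, even though $e$ may not be unique, and we call them the {\em blocks} of $x$. If $B$ is a base then ${(e|_B)^{-1}e:V\rightarrow B}$ is a retraction of the inclusion, and $x$ is the restriction of ${x|_B}$ along it.

A vertex $v$ is {\em isolated} in $x$ if ${\{v\}}$ is a block. For ${|V|\geq 2}$ this means that ${\rk(x|_{V-v})<\rk x}$. Notice that if ${\rk x\leq n+1<|V|}$ then $x$ has at most $n$ isolated vertices.

\begin{lemma}\label{LemBaseOfFace}
Let ${x\in XV}$ and ${B'\subseteq S\subseteq V}$. If $B'$ meets every block of $x$ that meets $S$, then $B'$ contains a base of ${x|_S}$.
\end{lemma}
\begin{proof}
With notation as above, let ${z=y|_{e(S)}}$. Then ${x|_S}$ is a restriction of $z$. Also, $z$ is a restriction of ${x|_{B'}}$, because ${B'\rightarrow e(S)}$ has a section. Hence ${\rk(x|_{B'})=\rk(x|_S)}$, and Lemma~\ref{LemBlocks} applies.
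\end{proof}

Uniqueness is recovered for figures of the largest possible rank.

\begin{lemma}\label{LemTop}
Let $X$ be $n$-skeletal. Assume that ${y\cdot e=y'\cdot e'}$ has rank ${n+1}$, where $y$ and $y'$ have ${n+1}$ vertices. Then there is an isomorphism $h$ with ${e'=he}$ and ${y=y'\cdot h}$.
\end{lemma}
\begin{proof}
The set $XV$ consists of the pairs ${(z\in XD,\ f:V\rightarrow D)}$ with ${|D|\leq n+1}$, modulo the equivalence generated by ${(z\cdot u,f)\sim(z,uf)}$. In a class of rank ${n+1}$, every pair has ${|D|=n+1}$ and $f$ surjective. So the map $u$ in each generating step is bijective on vertices, and hence invertible.
\end{proof}

\section{Local presheaves}
\label{SecLocal}

Let ${B\subseteq V}$ and let ${y\in XB}$ be minimal. For ${B\subseteq S\subseteq V}$ put
\[ F_yS=\{x\in XS \mid x|_B=y,\ \rk x=|B|\}=\{y\cdot e\mid e:S\rightarrow B \text{ a retraction}\}. \]

\begin{definition}
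Let ${t\geq 2}$. We call $X$ {\em $t$-local} if the following hold for all such $B$, $V$ and $y$.
\begin{enumerate}
\item[(U)] An element of ${F_yV}$ is determined by its restrictions to the ${S\supseteq B}$ with ${|S\setminus B|<t}$.
\item[(E)] Every compatible family of figures ${c_S\in F_yS}$, indexed by the ${S\supseteq B}$ with ${|S\setminus B|\leq t}$, consists of the restrictions of an element of ${F_yV}$.
\end{enumerate}
\end{definition}

For the rest of the section, $X$ is $t$-local and all its figures have rank at most ${n+1}$.

\begin{lemma}\label{LemCompare}
Let ${x,x'\in XV}$ with ${\rk x'\leq\rk x}$, and let $B$ be a base of $x$. If $x$ and $x'$ agree on ${V-v}$ for at least $t$ vertices ${v\notin B}$, then ${x=x'}$.
\end{lemma}
\begin{proof}
Every ${S\supseteq B}$ with ${|S\setminus B|<t}$ lies in one of those facets. In particular ${x'|_B=x|_B}$, so both figures belong to ${F_yV}$ for ${y=x|_B}$. Now apply (U).
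\end{proof}

The next lemma is the source of the number ${2n-1}$.

\begin{lemma}\label{LemIsolated}
Let ${|V|\geq\max\{2n+1,\,n+t+1\}}$ and let $c$ be a $V$-sphere. If ${x\in XV}$ agrees with $c$ on ${V-v}$ for every $v$ that is not isolated in $x$, then $x$ fills $c$.
\end{lemma}
\begin{proof}
Let $b$ be isolated in $x$, and put ${x'=x|_{V-b}}$ and ${c'=c_{V-b}}$. These two figures agree on ${V-b-v}$ for every $v$ that is not isolated in $x$, and there are at least ${|V|-n\geq n+1}$ such $v$. If ${\rk c'>\rk x'}$ then all of them are isolated in $c'$. This is impossible, because $c'$ has more than ${n+1}$ vertices. So ${\rk c'\leq\rk x'}$.

Let $B$ be a base of $x$. By Lemma~\ref{LemBaseOfFace}, ${B-b}$ contains a base of $x'$. There are at least ${|V|-n-1\geq t}$ vertices outside $B$, and none of them is isolated in $x$. Hence ${x'=c'}$ by Lemma~\ref{LemCompare}.
\end{proof}

\begin{proposition}\label{PropFill}
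If ${|V|\geq\max\{2n+1,\,n+t+1\}}$ then a $V$-sphere has at most one filler. It has one if all its members have rank at most ${|V|-t-1}$.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma~\ref{LemCompare}, since every figure on $V$ has at least $t$ vertices outside a base.

For existence, choose $B$ as large as possible such that ${y=c_B}$ is minimal. Every member of $c$ has a base, so it has rank at most $|B|$. Hence ${c_S\in F_yS}$ for every proper ${S\supseteq B}$. The set ${T=V\setminus B}$ has at least ${t+1}$ elements, so (E) gives an ${x\in F_yV}$ that agrees with $c$ on the ${S\supseteq B}$ with ${|S\setminus B|\leq t}$. By (U), it agrees with $c$ on ${V-v}$ for every ${v\in T}$.

Suppose that ${b\in B}$ is not isolated in $x$, and let ${b'\in T}$ be in the same block. Then ${(B\setminus\{b\})\cup\{b'\}}$ is a base of ${x|_{V-b}}$, and ${\rk c_{V-b}\leq|B|}$. The figures ${x|_{V-b}}$ and ${c_{V-b}}$ agree on ${V-b-v}$ for each ${v\in T-b'}$, so they are equal by Lemma~\ref{LemCompare}. Now Lemma~\ref{LemIsolated} shows that $x$ fills $c$.
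\end{proof}

\begin{remark}
Sections~\ref{SecMinimal} and~\ref{SecLocal} use only Lemma~\ref{LemMaps}, which also holds in $\bbF$. There a retraction is determined by its fibres, so every presheaf is $2$-local. Proposition~\ref{PropFill} therefore gives another proof of the upper bound ${2n-1}$, for ${n\geq 3}$, in \cite{HKM}.
\end{remark}

\section{The fundamental cases}
\label{SecWords}

In this section $\calC$ is fundamental. A retraction onto $B$ has no stars on the letters of $B$. So a reflexive extension has the same retractions as the category that it extends.

\begin{lemma}\label{LemCyclicLocal}
If $\calC$ is $\Delta$, $\Lambda$ or the reflexive extension of one of them, then every presheaf is $2$-local.
\end{lemma}
\begin{proof}
Read $V$ cyclically, so that $B$ divides ${V\setminus B}$ into gaps. A retraction in $\Lambda$ cuts each gap in two. The initial part is appended to the preceding vertex of $B$, and the final part is prefixed to the following one. In $\Delta$ the description is the same, except that there is no choice outside the extreme vertices of $B$. The side of the cut on which $v$ lies is seen in ${B\cup\{v\}}$. An assignment of sides comes from cuts if it does so on every ${B\cup\{v,v'\}}$. So retractions satisfy the analogues of (U) and (E) with ${t=2}$.

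It remains to show that ${e\mapsto y\cdot e}$ is either injective for all $S$ or constant for all $S$. If ${|B|\geq 2}$, the blocks of ${y\cdot e}$ determine $e$. If ${|B|=1}$, there is only one retraction in $\Delta$. In $\Lambda$, two distinct retractions are words ${w_1w_2}$ and ${w_2w_1}$, with $w_1$ and $w_2$ non-empty. They are the composites of ${(w_1,w_2):S\rightarrow[1]}$ with the two maps ${[1]\rightarrow B}$, and they restrict to those two maps on a suitable pair of vertices. So they give the same figure exactly when those two maps do, and this condition does not depend on $S$ or on the retractions.
\end{proof}

\begin{lemma}\label{LemSymmetricLocal}
If $\calC$ contains $\bbS$ then every presheaf is $3$-local.
\end{lemma}
\begin{proof}
Let ${y\in XB}$ be minimal and let ${b\in B}$. Write ${y(w)}$ for the restriction of $y$ along the map that has the non-empty word $w$ at $b$, and the single letter $b'$ at every other ${b'\in B}$. By precomposition, an equation ${y(w)=y(w')}$ remains valid if we delete letters or substitute words for letters, including the letters $b'$. Starred words are allowed only if ${\calC=\bbW}$. Call $b$
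\begin{itemize}
\item {\em cyclic} if ${y(uv)=y(vu)}$;
\item {\em commutative} if ${y(suv)=y(svu)}$;
\item {\em blind} if ${\calC=\bbW}$ and ${y(uv)=y(uv^*)}$.
\end{itemize}
If $b$ is cyclic, the word at $b$ may be rotated without changing the figure. If $b$ is commutative then it is cyclic, by deleting $s$. In this case, for possibly empty words $p$ and $r$,
\[ y(puvr)=y(rpuv)=y(rpvu)=y(pvur), \]
so the order of the letters is irrelevant. If $b$ is blind then ${y(pw)=y(pw^*)}$ for every possibly empty $p$, and therefore
\[ y(pwr)=y(pr^*w^*)=y(pr^*w)=y(pw^*r). \]
Taking $w$ of length one and two, we see that stars are irrelevant and that $b$ is commutative.

We claim that two retractions $e$, $e'$ onto $B$ satisfy ${y\cdot e=y\cdot e'}$ if, and only if, for each $b$ the words $e_b$ and $e'_b$ involve the same vertices and have:
\begin{enumerate}
\item the same stars, unless $b$ is blind;
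\item the same cyclic order, unless $b$ is commutative;
\item the same linear order, unless $b$ is cyclic.
\end{enumerate}
Sufficiency follows from the previous paragraph, changing one word at a time. Conversely, assume that ${y\cdot e=y\cdot e'}$. The blocks are the same, so $e_b$ and $e'_b$ involve the same vertices. Restricting to the union of $B$ and the block of $b$ gives ${y(e_b)=y(e'_b)}$.

Suppose first that a vertex $v$ is starred in just one of the two words. Then ${v\neq b}$. Keeping only $b$ and $v$, we obtain that ${y(bv)}$ or ${y(vb)}$ equals ${y(bv^*)}$ or ${y(v^*b)}$. Deleting $b$ gives ${y(v)=y(v^*)}$, so ${y(w)=y(w^*)}$ for every $w$. In particular ${y(v^*b)=y(b^*v)}$ and ${y(bv^*)=y(vb^*)}$. Hence, in each of the four cases, either the first or the last letter of a two-letter word may be starred freely. These two properties are equivalent because ${y(w)=y(w^*)}$. So $b$ is blind.

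Suppose now that the stars agree, and remove them by substitution. If the linear orders differ, keeping an inverted pair shows that $b$ is cyclic. If the cyclic orders also differ, keep a triple with opposite orientations and rotate, to see that $b$ is commutative. This proves the claim.

So an element of ${F_yS}$ amounts to a function ${S\rightarrow B}$ that fixes $B$, together with some structure on each fibre, of a kind that depends only on $b$. The structure consists of a linear order, a cyclic order or no order, and possibly a choice of stars on the vertices other than $b$. A cyclic order on the fibre of $b$ is the same as a linear order on that fibre with $b$ removed. All these data are visible on sets with at most two vertices outside $B$. The only constraint is transitivity, which involves at most three. This proves (U) and (E).
\end{proof}

Locality alone would leave one size of sphere undecided. Lemma~\ref{LemTop} disposes of it.

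\begin{proposition}\label{PropFundamental}
Let $\calC$ be fundamental and let $X$ be $n$-skeletal. If ${|V|\geq\max\{2n+1,\,n+4\}}$ then every $V$-sphere in $X$ has a unique filler.
\end{proposition}
\begin{proof}
Proposition~\ref{PropFill} and the two lemmas above give uniqueness. They also give existence, except when $\calC$ contains $\bbS$, ${|V|=n+4}$ and some member of the sphere $c$ has rank ${n+1}$. Assume that we are in this case.

Let $QS$ consist of the partitions of $S$ into exactly ${n+1}$ blocks, together with an extra element $\ast$. Partitions are pulled back along maps, with value $\ast$ if a block is lost. The figures of the presheaf $Q$ have rank at most ${n+1}$. Also $Q$ is $2$-local, because each ${F_yS}$ is either a singleton or the set of all functions ${S\setminus B\rightarrow B}$. By Lemma~\ref{LemBlocks} there is a map ${X\rightarrow Q}$ that sends a figure of rank ${n+1}$ to its blocks and all other figures to $\ast$. Applying Proposition~\ref{PropFill} to the image of $c$, we obtain a partition $P$ of $V$ into ${n+1}$ blocks with the following property: $c_S$ has rank ${n+1}$ exactly when $S$ meets every block of $P$, and then its blocks are induced by $P$.

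Let $\calU$ be the poset of proper subsets of $V$ that meet every block of $P$. It is the poset of non-empty proper faces of a product of simplices of total dimension ${|V|-(n+1)=3}$. So its nerve is a $2$-sphere. Choose a transversal $B$ of $P$, let ${y=c_B}$ and, for ${S\in\calU}$, put
\[ LS=\{f:S\rightarrow B\mid y\cdot f=c_S\}. \]
Write ${c_S=z\cdot e}$ with ${e:S\rightarrow B}$. By Lemma~\ref{LemTop}, ${h\mapsto he}$ is a bijection onto $LS$ from the set of automorphisms $h$ of $B$ with ${y\cdot h=z}$. If ${S'\subseteq S}$ is in $\calU$, the same holds for $LS'$ with ${e|_{S'}}$ in place of $e$. So all the restriction maps of $L$ are bijections. Since $\calU$ is simply connected, there is a compatible family ${f_S\in LS}$ with $f_B$ the identity.

Let $K$ be a set of at most two vertices in one block of $P$. Every ${S\in\calU}$ containing $K$ contains a set formed by $K$ and one vertex from each other block. If two sets of this form differ in one vertex then their union is in $\calU$. Hence ${f_S|_K}$ does not depend on $S$. These restrictions give each vertex an image in $B$ and a star or none, and they compare any two vertices of a block. The comparison is transitive, because any three vertices of a block lie in a member of $\calU$. We obtain a map ${f:V\rightarrow B}$ in $\bbW$ that extends every $f_S$. If ${\calC\neq\bbW}$ then no $f_S$ has stars, since $f_B$ has none and $\calU$ is connected. So $f$ is in $\calC$ in all cases. The figure ${y\cdot f}$ agrees with $c$ on $\calU$, and Lemma~\ref{LemIsolated} shows that it fills $c$.
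\end{proof}

\section{Brunnian automorphisms}
\label{SecBrunnian}

We return to an arbitrary $\calC$, and assume in this section that ${\beta<\infty}$. By induction on the size of subsets, an element of $NV$ is the identity as soon as it restricts to the identity on all subsets with at most ${\beta+1}$ vertices. In particular, this is so if it restricts to the identity on ${\beta+2}$ facets.

The group $NV$ acts on $XV$, and the action preserves ranks and bases. The next result adapts Moore's argument that simplicial groups are Kan complexes \cite[Theorem~17.1]{May}.

\begin{lemma}\label{LemMoore}
Let $B$ be a base of ${x\in XV}$ and let ${T=V\setminus B}$.
\begin{enumerate}
\item For each ${v\in T}$, let ${c_v\in X(V-v)}$ be in the orbit of ${x|_{V-v}}$, and assume that $c_v$ and $c_w$ always agree on ${V-v-w}$. Then there is a ${g\in NV}$ such that ${(x\cdot g)|_{V-v}=c_v}$ for every ${v\in T}$.
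\item If ${g\in NV}$ and ${x\cdot g}$ agrees with $x$ on ${V-v}$ for at least ${\beta+2}$ vertices ${v\in T}$, then ${x\cdot g=x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Transporting the data along an automorphism of $V$, we may assume that $x$ is the restriction of a minimal figure along a monotone surjection. Then the blocks of $x$ are intervals. For ${v\in T}$, let $v'$ be the neighbour of $v$ in the direction of the vertex of $B$ in its block. Let ${\rho_v:V\rightarrow V-v}$ be the monotone retraction sending $v$ to $v'$, so that ${x=x|_{V-v}\cdot\rho_v}$. List $T$ in such a way that $v$ comes before $v'$ whenever ${v'\in T}$.

For ${k\in N(V-v)}$ put ${\tilde{k}=\rho_v^*k}$. Then
\[ \tilde{k}|_{V-v}=k \qquad\text{and}\qquad x\cdot\tilde{k}=(x|_{V-v}\cdot k)\cdot\rho_v . \]
If $w$ is listed before $v$ then ${w\neq v'}$, so $\rho_v$ restricts to a map ${V-w\rightarrow V-v-w}$. Hence, for such $w$:
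\begin{enumerate}
\item[(i)] if ${k|_{V-v-w}}$ fixes ${x|_{V-v-w}}$ then ${\tilde{k}|_{V-w}}$ fixes ${x|_{V-w}}$;
\item[(ii)] if ${k|_{V-v-w}}$ is the identity then so is ${\tilde{k}|_{V-w}}$.
\end{enumerate}

For the first item, suppose that $g$ works for all the vertices listed before $v$. Choose $k$ such that ${c_v\cdot(g|_{V-v})^{-1}=x|_{V-v}\cdot k}$. By compatibility of the given figures, the hypothesis of (i) holds for every earlier $w$. So ${\tilde{k}g}$ works for those vertices and also for $v$.

For the second, run through the given vertices in the order of the list. At $v$, the element ${k=g|_{V-v}}$ fixes ${x|_{V-v}}$, so $\tilde{k}$ fixes $x$. Replacing $g$ by ${\tilde{k}^{-1}g}$ leaves ${x\cdot g}$ unchanged and makes $g$ the identity on ${V-v}$. By (ii), it remains the identity on the facets already treated. At the end $g$ is the identity on ${\beta+2}$ facets, so it is the identity.
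\end{proof}

\begin{proposition}\label{PropUpper}
For every ${n\in\Nat}$, ${\auf(n)\leq\max\{2n-1,\,n+\beta+2\}}$.
\end{proposition}
\begin{proof}
Let $X$ be $n$-skeletal and let $c$ be a $V$-sphere with ${|V|\geq\max\{2n+1,\,n+\beta+4\}}$. The orbit sets ${XS/NS}$ form a presheaf $\overline{X}$ on $\overline{\calC}$, which is the left Kan extension of $X$ along $q$. Kan extension preserves colimits and representables, so $\overline{X}$ is $n$-skeletal. By Proposition~\ref{PropFundamental}, the image of $c$ in $\overline{X}$ has a unique filler.

Let ${x\in XV}$ represent that filler, let $B$ be a base of $x$ and put ${T=V\setminus B}$. Then ${|T|\geq\beta+3}$. By Lemma~\ref{LemMoore}(1) we may assume that $x$ agrees with $c$ on ${V-v}$ for all ${v\in T}$. Let ${b\in B}$. By Lemma~\ref{LemBaseOfFace}, ${x|_{V-b}}$ has a base that contains at most one vertex of $T$. The figure ${c_{V-b}}$ is in the orbit of ${x|_{V-b}}$, and they agree on ${V-b-v}$ for every ${v\in T}$. So they are equal by Lemma~\ref{LemMoore}(2), and $x$ fills $c$.

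Any other filler is in the orbit of $x$, so it equals $x$, again by Lemma~\ref{LemMoore}(2). The result follows from Lemma~\ref{LemCoskeletal}.
\end{proof}

\section{Spheres without fillers}
\label{SecSpheres}

We now turn to lower bounds, with no assumption on $\beta$. By Lemma~\ref{LemCoskeletal}, if some $[k]$-sphere in an $n$-skeletal presheaf fails to have a unique filler, then ${\auf(n)\geq k}$.

\begin{lemma}\label{LemEasyBounds}
For every ${n\in\Nat}$, ${\auf(n)\geq\beta}$ and ${\auf(n)\geq n+1}$.
\end{lemma}
\begin{proof}
The presheaf represented by $[0]$ is $n$-skeletal. If $g$ is a non-identity Brunnian automorphism of $[k]$, then $!$ and ${!g}$ are different fillers of the same sphere in it.

The colimit of the representables on the proper subsets of ${[n+1]}$ is also $n$-skeletal. A filler of its tautological sphere would give an endomorphism of ${[n+1]}$ that fixes every vertex and factors through a proper subset.
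\end{proof}

The remaining examples all live in one object. Define a presheaf $Z$ on the objects with at most ${n+1}$ vertices as follows. Each object carries a figure $\ast$, and each object with exactly ${n+1}$ vertices carries a further figure $y$. Isomorphisms send $y$ to $y$, and every other restriction has value $\ast$. When ${n=0}$ we omit $\ast$. Let ${\Sigma_n=n_!Z}$. It agrees with $Z$ on objects with at most ${n+1}$ vertices, and its figures of rank ${n+1}$ are the ${y\cdot e}$ with $e$ surjective.

The simplicial case of the next bound is in \cite{KRRZ}, and the construction is a variant of the one there.

\begin{lemma}\label{LemTwoHalves}
If ${n\geq 2}$ then ${\auf(n)\geq 2n-1}$.
\end{lemma}
\begin{proof}
Divide ${V=[2n-1]}$ into two intervals of $n$ vertices. For each $v$, let ${e_v:V-v\rightarrow[n]}$ be the monotone surjection that collapses what remains of the half containing $v$. Put ${c_{V-v}=y\cdot e_v}$. If $v$ and $w$ are in the same half then $e_v$ and $e_w$ agree on ${V-v-w}$. Otherwise neither is surjective there, and both figures restrict to ${\ast\cdot{!}}$. So we have a sphere in $\Sigma_n$. A filler would have ${n+1}$ blocks and no isolated vertex, which requires at least ${2n+2}$ vertices.
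\end{proof}

For ${V=[n+2]}$ spheres are easy to build. Figures on the facets form a sphere as soon as any two of them agree on whether their common face has rank ${n+1}$. If some facet has rank ${n+1}$ then a filler has the form ${y\cdot f}$. Moreover, by Lemma~\ref{LemTop}, if ${c_{V-v}=y\cdot e_v}$ with $e_v$ surjective, then
\begin{equation}\label{EqFacet}
f|_{V-v}=h_ve_v \quad\text{for some automorphism } h_v \text{ of } [n].
\end{equation}

\begin{lemma}\label{LemCyclicBound}
If $\overline{\calC}$ contains $\Lambda$ and ${n\leq 2}$ then ${\auf(n)\geq n+2}$.
\end{lemma}
\begin{proof}
In each case we list maps in $\Lambda$, lift them to maps $e_v$ in $\calC$ and put ${c_{V-v}=y\cdot e_v}$. Suppose that ${y\cdot f}$ is a filler. By \eqref{EqFacet}, the words of $qf$ on each facet are the listed ones, up to permuting them and replacing some $w$ by $w^*$.

For ${n=0}$ take the words $01$, $12$ and $20$. The letters of $qf$ are then all starred or all unstarred, and their linear order contains a cycle. This is absurd.

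For ${n=1}$ take ${(2,31)}$, ${(02,3)}$, ${(0,13)}$ and ${(20,1)}$. In each facet the bases are the pairs of opposite parity, so we have a sphere. By the second map, $qf$ restricted to ${\{0,2\}}$ has the word $02$ or ${2^*0^*}$. By the fourth, it has the word $20$ or ${0^*2^*}$. This is a contradiction.

For ${n=2}$ read the five vertices modulo $5$. On ${V-v}$ take the map with fibres ${\{v-1,v+1\}}$, ${\{v+2\}}$ and ${\{v+3\}}$. In each facet the bases are the triples that are consecutive modulo $5$, so we have a sphere. A filler would have three blocks and no isolated vertex, but there are only five vertices.
\end{proof}

The last case should be compared with the exceptional behaviour of level $2$ in \cite{HKM}.

\begin{lemma}\label{LemEdgeBound}
Let ${\gamma\in N[1]}$. If $\gamma$ is not degenerate then ${\auf(n)\geq n+2}$ for all ${n\geq 1}$. If ${\gamma|_{\{0\}}\neq\gamma|_{\{1\}}}$ in ${N[0]}$ then also ${\auf(0)\geq 2}$.
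\end{lemma}
\begin{proof}
Let ${\sigma:V=[n+2]\rightarrow[n]}$ be the monotone surjection that collapses ${\{0,1,2\}}$. For ${i\leq 2}$, identify the transversal ${B_i=\{i,3,\ldots,n+2\}}$ with $[n]$ by means of $\sigma$. Let ${\tau:V-2\rightarrow[1]}$ send $0$ to $0$ and the other vertices to $1$, and put ${g=\tau^*\gamma}$. Under either hypothesis, ${g|_{B_0}\neq g|_{B_1}}$. Indeed, for ${n\geq 1}$ the first edge of ${g|_{B_0}}$ is $\gamma$ while that of ${g|_{B_1}}$ is degenerate, and for ${n=0}$ they are the two ends of $\gamma$.

Let ${e_2=(\sigma|_{V-2})g}$ and let ${e_v=\sigma|_{V-v}}$ for ${v\neq 2}$. The figures ${y\cdot e_v}$ form a sphere. If it had a filler then, restricting \eqref{EqFacet} to $B_2$, $B_1$ and $B_0$, we would obtain
\[ h_0=h_1,\qquad h_0=h_2\,g|_{B_1},\qquad h_1=h_2\,g|_{B_0}. \]
So ${g|_{B_0}=g|_{B_1}}$, a contradiction.
\end{proof}

\section{The Aufhebung}
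\label{SecMain}

We need one more observation about discreteness.

\begin{lemma}\label{LemDiscrete}
If $\calC$ is discrete then every map is a monotone map followed by an automorphism. If $\calC$ is not discrete then either $\overline{\calC}$ contains $\Lambda$ or the simplicial group $N$ is not constant.
\end{lemma}
\begin{proof}
Let $\calC$ be discrete and let ${f:V\rightarrow D}$. Write ${{!f}=h_0{!}}$ with $h_0$ an automorphism of $[0]$, and let $h$ be the automorphism of $D$ with ${{!h}=h_0{!}}$. If ${h^{-1}f=\varphi g}$ then ${{!g}={!h^{-1}f}={!}}$, so $g$ is the identity and ${f=h\varphi}$.

If $\overline{\calC}$ does not contain $\Lambda$ then it is $\Delta$ or its reflexive extension, and both are discrete. So every map ${V\rightarrow[0]}$ in $\calC$ has the form ${h{!}g}$ with ${g\in NV}$. If $N$ is constant then ${{!g}=k{!}}$ for some ${k\in N[0]}$, and $\calC$ is discrete.
\end{proof}

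The upper and lower bounds now fit together.

\begin{theorem}\label{ThmMain}
Let $\calC$ be a crossed simplicial group and let ${n\in\Nat}$.
\begin{enumerate}
\item If ${\beta=\infty}$ then ${\auf(n)=\infty}$.
\item If ${\beta<\infty}$ and ${n\geq\beta+3}$ then ${\auf(n)=2n-1}$.
\item If ${\beta=0}$ and $\calC$ is not discrete then ${\auf(n)=\max\{n+2,\,2n-1\}}$.
\item The function $\auf$ is that of simplicial sets, ${n\mapsto\max\{n+1,\,2n-1\}}$, if, and only if, $\calC$ is discrete.
\end{enumerate}
\end{theorem}
\begin{proof}
The first item follows from Lemma~\ref{LemEasyBounds}, and the second from Proposition~\ref{PropUpper} and Lemma~\ref{LemTwoHalves}.

For the third, the same two results leave only the inequality ${\auf(n)\geq n+2}$ for ${n\leq 2}$. If $\overline{\calC}$ contains $\Lambda$, this is Lemma~\ref{LemCyclicBound}. Otherwise $N$ is not constant. Since ${\beta=0}$, the elements of $N$ are determined by their restrictions to vertices. So some edge of $N$ has different ends, and Lemma~\ref{LemEdgeBound} applies.

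For the fourth, assume first that $\calC$ is discrete and that $X$ is $n$-skeletal. By Lemma~\ref{LemDiscrete}, every figure of $X$ is the restriction, along a monotone map, of a figure with at most ${n+1}$ vertices. So the underlying simplicial set of $X$ is $n$-skeletal and hence, by \cite{KRRZ}, it is ${\max\{n+1,\,2n-1\}}$-coskeletal. The condition in Lemma~\ref{LemCoskeletal} depends only on that simplicial set. Lemmas~\ref{LemEasyBounds} and~\ref{LemTwoHalves} show that the bound is attained.

Now assume that $\calC$ is not discrete. If $\overline{\calC}$ contains $\Lambda$ then ${\auf(0)\geq 2}$ by Lemma~\ref{LemCyclicBound}. Otherwise, choose ${g\in N[k]}$ that is not a degeneracy of a vertex, with $k$ as small as possible. If ${k=1}$ then ${\auf(1)\geq 3}$ by Lemma~\ref{LemEdgeBound}. If ${k\geq 2}$ then all the proper faces of $g$ are degeneracies of the same ${g_0\in N[0]}$. So ${g({!}^*g_0)^{-1}}$ is a non-identity Brunnian automorphism, and ${\auf(0)\geq 2}$ by Lemma~\ref{LemEasyBounds}. In each case $\auf$ differs from the simplicial function.
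\end{proof}

The group $N$ is trivial for the fundamental crossed simplicial groups, and it is constant for the paracyclic and quaternionic ones \cite{FL, DK}. So ${\beta=0}$ in all these cases. In the crossed simplicial group of braids \cite{FL}, the Brunnian automorphisms are the usual Brunnian braids, and there are non-trivial ones on arbitrarily many strands \cite{BCWW}.

\begin{corollary}
For cyclic, dihedral, paracyclic, quaternionic and hyperoctahedral sets, and for presheaves on $\bbS$ or on its reflexive extension, the Aufhebung of level $n$ is ${\max\{n+2,\,2n-1\}}$. For presheaves on the crossed simplicial group of braids it is the whole topos.
\end{corollary}

So the sequence for cyclic sets is ${2,3,4,5,7,9,\ldots}$, whereas for simplicial sets it is ${1,2,3,5,7,9,\ldots}$.

The threshold in Theorem~\ref{ThmMain}(2) must depend on $\beta$. Indeed, ${\auf(n)\geq\beta}$ for all $n$, and the standard simplicial group ${K(\mathbb{Z},k)}$ has ${\beta=k}$ for each ${k\geq 1}$.

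\section{A level without Aufhebung}
\label{SecGaeta}

Above, the Aufhebung exists because the levels are well-ordered, and this came from the factorization and chain conditions of \cite{Menni24}. It is natural to ask what happens in algebraic geometry, where the Aufhebung of level $0$ is the proposed meaning of `dimension $1$' \cite{Lawvere91, Menni19}. We have not seen the following answer recorded.

The {\em complex Gaeta topos} is the topos of presheaves on the non-empty connected affine schemes of finite type over $\mathbb{C}$. Its level $0$ is induced by the terminal object, and the $0$-skeletal objects are the constant presheaves. By \cite[Theorem~4.4]{KL}, levels correspond, preserving the order, to idempotent two-sided ideals $\calI$ of the site. The coskeletal objects for $\calI$ are the presheaves orthogonal to the sieves ${\calI(-,A)}$.

\begin{proposition}
Level $0$ of the complex Gaeta topos has no Aufhebung.
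\end{proposition}
\begin{proof}
Let $\calI$ be a level above $0$. It is way above $0$ exactly when every sieve ${\calI(-,A)}$ is a connected presheaf. Since every object has a point, this means that any two points of $A$ are linked by a finite chain of images of maps in $\calI$.

Any two points of an irreducible variety of positive dimension lie on an irreducible curve \cite[Section~6]{Mumford}. So any two distinct points of $A$ are linked by a chain of irreducible closed curves. Each of these is the image of a smooth connected affine curve of arbitrarily large genus: normalize it in a quadratic extension of its function field that is ramified at many places. Let $\calI_g$ be the ideal of maps that factor through the terminal object or through a smooth connected affine curve of genus at least $g$. It is idempotent, and we have just seen that it is way above $0$.

Suppose that $\calI$ is the least level way above $0$, so that ${\calI\subseteq\calI_g}$ for every $g$. The points $0$ and $1$ of the affine line are linked, so $\calI$ contains a map ${A\rightarrow\mathbb{A}^1}$ that is not constant on points. By the previous paragraph we may precompose it to obtain a non-constant map ${C\rightarrow\mathbb{A}^1}$ in $\calI$, with $C$ a smooth connected affine curve. Take $g$ larger than the genus of $C$. Then $C$ has a non-constant map to a smooth curve of larger genus, which contradicts the Riemann--Hurwitz formula.
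\end{proof}

\end{document}
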